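# Noncooperative Massive MIMO: What is the ultimate performance?

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the Shannon capacity of a multicell uplink with $N$ antennas per base station (BS), $K$ user terminals (UTs) per cell and a fixed coherence time $T$. The BSs do not cooperate and the fast fading is unknown. With uncorrelated antennas, pilot contamination bounds the rates of the standard schemes as $N\to\infty$. We show that, for any number of cells and almost all path losses, the capacity per cell divided by $\log N$ tends to $T/2$ as first $N$ and then $K$ grow. Neither removing all intercell interference nor full cooperation can improve this limit. If the correlation matrices span $r$ dimensions, the limit is $rT/2$. If the shadowing varies over time and is known, the limit $T/2$ holds even in an infinite network. For the symmetric model of Hoydis, ten Brink and Debbah, the limit is exactly $T/4$ for every $K\ge T$ and almost every interference factor. The proofs align the interference in the covariance matrix of the received signal.

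## I. Introduction

A base station (BS) with very many antennas can average out noise and fast fading, but it must learn its channels within a coherence block of limited length. Pilot sequences are therefore reused across cells. Marzetta [1] showed that the resulting pilot contamination leaves a finite rate $R_\infty$ per user terminal (UT) when the number of antennas $N$ tends to infinity. Hoydis, ten Brink and Debbah [2] took $R_\infty$ as the ultimate performance of massive MIMO and computed how many antennas linear detectors need to approach it.

Several ways around this limit have since been found. The BSs can exchange signals [3], the UTs can have orthogonal angular supports [4], or the coherence time can grow with $N$ [5]. For noncooperating BSs and a fixed coherence time, the strongest result is due to Björnson, Hoydis and Sanguinetti [6]. They show that the rates grow as $\log N$ if the correlation matrices of the UTs sharing a pilot are asymptotically linearly independent. This condition fails in the models of [1] and [2, Sec. IV]. In those models a BS can still decode the contaminating UTs [7], or the cells can take turns, but then $L$ cells share the growth of a single cell.

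So what does intercell interference cost when the antennas are unlimited but there is neither cooperation nor useful correlation? We study this question over all codes and all receivers, with channel estimation counted as part of the code. Our measure is the *pre-log*, the factor in front of $\log N$ in the capacity per cell.

We obtain three results. First, for almost all fixed path losses, the pre-log is bounded below independently of $L$. As the number $K$ of UTs per cell grows, it tends to $T/2$, which is also the upper bound under full cooperation. This is twice what an interference-free cell obtains from orthogonal pilots. Second, with known time-varying shadowing, an infinite network keeps at least half of the interference-free pre-log for all $K$ and $T$, and all of it as $K/T\to\infty$. Third, for the symmetric model of [2] we determine the pre-log exactly when $K\ge T$, and within a factor of two otherwise.

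The starting point is that a large array measures the $T\times T$ covariance matrix of its received signal with precision $N^{-1/2}$. This view underlies noncoherent energy detection [8], covariance-based activity detection [9] and the large-array capacity of a single link [10]. In a network, that matrix is a linear combination of the UTs' signals whose coefficients are the path losses. Interference alignment [11] therefore becomes possible without any knowledge of the fast fading. We use three known alignment mechanisms: monomial constellations [12], irrational gains [13] and repetition over matched channel states [14]. The obstacle specific to massive MIMO is that each UT can contribute only a rank-one matrix. Our technical contributions are signal sets which align under this constraint and still fill all $T^2$ dimensions, together with matching converses.

## II. System model

There are $L$ cells, each with one $N$-antenna BS and a set $\mathcal U_j$ of $K$ single-antenna UTs. In a block of $T$ symbols, UT $u$ sends a row vector $\mathbf x_u\in\mathbb C^{1\times T}$ and BS $j$ receives

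$$\mathbf Y_j=\sqrt\rho\sum_u\mathbf h_{ju}\mathbf x_u+\mathbf Z_j\in\mathbb C^{N\times T}.\tag{1}$$

The sum runs over all UTs of the network. The noise $\mathbf Z_j$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The channels $\mathbf h_{ju}\sim\mathcal{CN}(\mathbf 0,\mathbf R_{ju})$ are independent across links and blocks. All nodes know the matrices $\mathbf R_{ju}$, and none knows the channels.

### A. Correlation matrices

**A1.** $\mathbf R_{ju}=\sum_{i=1}^r\beta_{ju}^{(i)}\mathbf B_{ji}$, where the gains $\beta_{ju}^{(i)}>0$ do not depend on $N$ and the $\mathbf B_{ji}$ are nonnegative definite with spectral norms bounded in $N$.

**A2.** For each $j$, the smallest eigenvalue of the $r\times r$ matrix $[\frac1N\operatorname{tr}\mathbf B_{ji}\mathbf B_{ji'}]_{i,i'}$ is bounded away from zero.

*Remark II.1.* The model of [1] is $r=1$ with $\mathbf B_{j1}=\mathbf I_N$. Larger $r$ describes subarrays or angular sectors with separate path losses. The condition of [6] for $L$ UTs on one pilot requires $r\ge L$. When $r=1$ we drop the index $i$.

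### B. Capacity

Each UT encodes its own message over many blocks, subject to $\|\mathbf x_u\|^2\le T$ on average. BS $j$ decodes the messages of $\mathcal U_j$ from its own received signals. We denote by $C_N$ the supremum of the achievable network sum rates, divided by $L$, in nats per symbol.

The transmit SNR $\rho$ may be fixed or may decrease with $N$. We assume only that it is bounded and that

$$s\triangleq\rho^2N\to\infty .$$

The lower and upper pre-logs are

$$\underline\chi=\liminf_{N\to\infty}\frac{C_N}{\log s},\qquad\overline\chi=\limsup_{N\to\infty}\frac{C_N}{\log s}.$$

Constants $c$ and terms $O(1)$ do not depend on $N$ or on the choice of $\rho$ below its bound.

## III. Asymptotic analysis

All proofs are in the Appendix. The law of $\mathbf Y_j$ depends on the inputs only through the Hermitian matrices

$$\mathbf M_{ji}=\sum_u\beta_{ju}^{(i)}\mathbf x_u^{\mathsf H}\mathbf x_u,\qquad i=1,\dots,r.\tag{2}$$

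The nonnegative definite $T\times T$ matrices of rank at most $k$ have real dimension

$$d(k)=\kappa(2T-\kappa),\qquad\kappa=\min(k,T).$$

We begin with bounds that hold for every code.

**Theorem 1 (Converse).**

(a) $C_N\le\frac{rT}2\log s+O(1)$. This remains true if all BSs cooperate and all UTs cooperate.

(b) If $r=1$, then $C_N\le\frac{d(K)}{2T}\log s+O(1)$. If in addition $L\ge2$, then

$$C_N\le\frac K{K+1}\,\frac{d(K+1)}{2T}\log s+O(1).$$

The benchmark to beat is obtained when every BS decodes every active UT.

**Proposition 1 (Joint decoding).** If $r=1$, then $C_N\ge\frac{d(LK)}{2LT}\log s-O(1)$.

An isolated cell thus has pre-log exactly $d(K)/(2T)$, which equals $T/2$ for $K\ge T$. In a network, joint decoding gives at most $T/(2L)$. Our main result removes the factor $1/L$.

**Theorem 2 (Fixed path losses).** For every $L$ and Lebesgue-almost every choice of the gains,

$$\underline\chi\ge\frac{rT}2\Big(1-3\sqrt{\frac{rT}K}\Big),\tag{3}$$

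$$\underline\chi\ge\frac{rT}2\,\frac m{m+1},\qquad m=\Big\lfloor\frac K{rT^2}\Big\rfloor,\tag{4}$$

$$\underline\chi\ge\frac\tau2\Big(1-\frac\tau T\Big),\qquad\tau=\min(K,\lfloor T/2\rfloor).\tag{5}$$

**Corollary 1 (Performance with infinitely many antennas).** For every $L$, $T$, $r$ and almost all gains,

$$\lim_{K\to\infty}\underline\chi=\lim_{K\to\infty}\overline\chi=\frac{rT}2 .$$

In this limit, intercell interference costs nothing and cooperation gains nothing. Antenna correlation multiplies the pre-log by $r$, but it is not needed to remove the dependence on $L$. By (3), it suffices that $K\gg rT$. For $r=T=1$ and $L\ge2$, the bounds meet at $K/(2K+2)$ for every $K$.

*Remark III.1.* The schemes for $r=1$ use only $\mathbf Y_j^{\mathsf H}\mathbf Y_j$. Hence (3)–(5) with $r=1$ also hold for arbitrary correlation matrices of bounded norm, provided the traces $\beta_{ju}=\frac1N\operatorname{tr}\mathbf R_{ju}$ do not depend on $N$ and avoid a null set.

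Theorem 2 concerns a finite network and relies on arithmetic properties of the gains. Both restrictions disappear if the shadowing varies. Index the cells by $\mathbb Z^2$, and define $C_N$ through the lower limit of the average sum rate over growing squares. We replace A1 and A2 by the following assumption.

**A3.** In block $n$, $\mathbf R_{ju}=\beta_{ju}[n]\mathbf I_N$ with $\beta_{ju}[n]=\ell_{ju}e_{ju}[n]$. The $e_{ju}[n]$ are i.i.d., positive, without atoms and of finite mean, and all nodes learn them at the start of block $n$. The path losses satisfy $\ell_{ju}\ge\ell_0>0$ for $u\in\mathcal U_j$ and $\ell_{ju}\le\psi(j-l)$ for $u\in\mathcal U_l$, where $\sum_{l\in\mathbb Z^2}\psi(l)<\infty$.

This covers a hexagonal grid with log-normal shadowing and any path-loss exponent above two.

**Theorem 3 (Infinite network).** Under A3, for all positive integers $m$ and $k\le T$ with $mk\le K$,

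$$\frac m{m+1}\,\frac{d(k)}{2T}\le\underline\chi\le\overline\chi\le\frac{d(K)}{2T}.$$

In particular, the network attains at least the fraction $\max(\frac12,1-\frac TK)$ of the pre-log of an isolated cell.

*Remark III.2.* These are statements about limits and are not practical designs. Theorem 2 needs precise knowledge of the gains, and the required $N$ grows extremely fast with $L$. Theorem 3 needs very long codewords.

## IV. On the ultimate performance

We now turn to the simple model of [2, Sec. IV], with $L\ge2$:

$$\mathbf R_{ju}=\mathbf B\ \ (u\in\mathcal U_j),\qquad\mathbf R_{ju}=\alpha\mathbf B\ \ (u\notin\mathcal U_j),\qquad\mathbf B=\tfrac NP\mathbf A\mathbf A^{\mathsf H}.\tag{6}$$

Here $\mathbf A$ has $P$ orthonormal columns, $P/N$ is bounded away from zero, and $\alpha\in(0,1]$. The limit found in [2] is

$$R_\infty=\log\Big(1+\frac1{\alpha^2(L-1)}\Big).$$

The gains in (6) are not generic, so Theorem 2 does not apply. We call $\alpha$ *admissible* if for every $\varepsilon>0$ there is $c>0$ such that

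$$|a+\alpha b|\ge c|b|^{-1-\varepsilon}\quad\text{for all integers }a\text{ and }b\ne0.\tag{7}$$

Almost every $\alpha$ is admissible, and so is every irrational algebraic number [15]. Quadratic irrationals, such as $1/\sqrt{10}$, satisfy (7) even with $\varepsilon=0$.

**Theorem 4 (Symmetric network).** Consider the model (6).

(a) For every $\alpha$, $C_N\le\frac{d(2K)}{4T}\log s+O(1)$. For $L=2$, this is tight up to $O(1)$.

(b) If $\alpha$ is admissible, then (5) holds and $\underline\chi\ge\frac14\min(K,T)$. Consequently,

$$\lim_{N\to\infty}\frac{C_N}{\log(\rho^2N)}=\frac T4\qquad\text{for all }K\ge T\text{ and all }L\ge2.$$

(c) If (7) holds with $\varepsilon=0$ and $K\ge3T$, then $C_N=\frac T4\log(\rho^2N)+O(1)$.

(d) If $\alpha=1$, then $C_N=\frac{d(LK)}{2LT}\log s+O(1)$.

For $K\ge T$, any number of interfering cells thus costs the same pre-log as a single one. For $K<T$, the bounds in (a) and (b) differ by a factor of at most two. Part (d) shows that some condition on $\alpha$ is necessary.

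It is instructive to compare this with [2]. Once the pilot overhead is counted, the limiting rate per cell there is at most $\max_KK(1-K/T)R_\infty\le\frac T4R_\infty$. The capacity has the same factor $T/4$, with the constant $R_\infty$ replaced by $\log(\rho^2N)$. Under the conditions of (c), the number of antennas that is necessary and sufficient for a large rate $R$ per cell is

$$N=\Theta\big(\rho^{-2}e^{4R/T}\big).$$

For $K\le T/2$, the bound (5) is attained with the reused orthogonal pilots and the matched filter of [2]. Only the codebooks and the decoder change.

## V. Conclusions

We have determined how fast the capacity of a noncooperative massive MIMO uplink can grow with the number of antennas. With many UTs per cell and generic path losses, the pre-log is $rT/2$, the same as without interference or with full cooperation. In the symmetric model it is $T/4$ as soon as $K\ge T$. Pilot contamination therefore limits particular schemes and not the channel, even when the antennas are uncorrelated.

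We have not determined the exact pre-log for generic gains and general finite $K$, nor for the symmetric model with $K<T$ and $L\ge3$. The difficulty in both cases is the rank-one form of the inputs. Infinite networks with fixed gains are also outside our results.

## Appendix

### A. Auxiliary results

We use two results from number theory.

**Theorem 5 ([16]).** For almost every $\boldsymbol\beta\in(0,\infty)^p$, the following holds. For any $J$ distinct monomials $f_1,\dots,f_J$ and any $\varepsilon>0$, there is $c>0$ such that, for all nonzero $\mathbf a\in\mathbb Z^J$,

$$\Big|\sum_ia_if_i(\boldsymbol\beta)\Big|\ge c\|\mathbf a\|_\infty^{-(J-1)-\varepsilon}.$$

This is the extremality of nondegenerate analytic manifolds, applied to $(f_2/f_1,\dots,f_J/f_1)$.

**Theorem 6 ([17, Lemma 5.1]).** Let $f_1,f_2\in\mathbb Z[y_1,\dots,y_p]$ be coprime over $\mathbb Q$, and let $\mathbf y$ be uniform on $\{1,\dots,Q\}^p$. Then

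$$\lim_{G\to\infty}\limsup_{Q\to\infty}\Pr\big[\text{some prime}\ge G\text{ divides }f_1(\mathbf y)\text{ and }f_2(\mathbf y)\big]=0.$$

We also use the standard random coding bound. Suppose the UTs draw their inputs independently with $\|\mathbf x_u\|^2\le T$, and let $X_j$ collect the inputs of cell $j$. Then the sum rates $I(X_j;\mathbf Y_j)/T$ are simultaneously achievable, since each BS can decode its own multiple-access channel and treat the other cells as noise.

**Lemma 1.** If $\|\mathbf x_u\|^2\le T$ for all $u$, then BS $j$ can compute estimates $\hat{\mathbf M}_{ji}$ which, given the inputs, satisfy

$$\mathbb E\|\hat{\mathbf M}_{ji}-\mathbf M_{ji}\|_F^2\le\frac cs\Big(1+\sum_u\|\mathbf R_{ju}\|\Big)^2.$$

*Proof.* By A1 and A2, there are real linear combinations $\mathbf C_i$ of the $\mathbf B_{ji'}$ with bounded norm and $\frac1N\operatorname{tr}\mathbf C_i\mathbf B_{ji'}=\delta_{ii'}$. Put

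$$\hat{\mathbf M}_{ji}=\frac1{\rho N}\big(\mathbf Y_j^{\mathsf H}\mathbf C_i\mathbf Y_j-(\operatorname{tr}\mathbf C_i)\mathbf I_T\big).$$

Its mean is $\mathbf M_{ji}$. Column $t$ of $\mathbf Y_j$ has a covariance matrix $\mathbf K_t$ with $\|\mathbf K_t\|\le1+\rho T\sum_u\|\mathbf R_{ju}\|$. The columns are jointly circularly symmetric Gaussian, so entry $(t,t')$ of the estimate has variance $\operatorname{tr}(\mathbf C_i\mathbf K_{t'}\mathbf C_i\mathbf K_t)/(\rho N)^2$. This gives the bound. ∎

**Lemma 2.** An integer random variable $\Delta$ has $H(\Delta)\le2+\log(1+\mathbb E|\Delta|)$. If $\xi$ takes values in a finite set of reals at least $\delta$ apart and $\mathbb E|\hat\xi-\xi|\le\sigma$, then $H(\xi\mid\hat\xi)\le2+\log(1+2\sigma/\delta)$.

*Proof.* The geometric law maximizes $H(|\Delta|)$ for a given mean, and the sign adds at most $\log2$. For the second claim, number the points in increasing order. The index of the point nearest to $\hat\xi$ differs from that of $\xi$ by at most $2|\hat\xi-\xi|/\delta$. Apply the first claim to this difference. ∎

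A *triangular input of type $t$* is

$$\mathbf x=\tfrac12\big(0,\dots,0,\;1+w_t,\;w_{t+1}+\mathrm iw'_{t+1},\dots,w_T+\mathrm iw'_T\big),$$

with all parameters in $[0,1]$. Types $1,\dots,k$ together have $d(k)$ parameters.

**Lemma 3.** Let $m$ UTs use each of the types $1,\dots,k$, and put $\mathbf D_b=\sum_ua_{bu}\mathbf x_u^{\mathsf H}\mathbf x_u$ for $b=1,\dots,m$, with real $a_{bu}$. Suppose that, for each type $t$, the $m\times m$ matrix $\mathbf A_t=[a_{bu}]_{u\text{ of type }t}$ is invertible. Then the parameters are a Lipschitz function of $(\mathbf D_1,\dots,\mathbf D_m)$. The Lipschitz constant $\Lambda$ is bounded in terms of $\max|a_{bu}|$ and $\max_t\|\mathbf A_t^{-1}\|$.

*Proof.* We use induction on $t$. Only types up to $t$ contribute to row $t$. Subtracting the earlier types and applying $\mathbf A_t^{-1}$ gives $x_{ut}^2$ and $x_{ut}x_{ut'}$, $t'>t$, for every UT of type $t$. Since $x_{ut}\ge1/2$, the square root and the division are Lipschitz. ∎

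### B. Proof of Theorem 1

**Lemma 4.** Let $\mathbf M$ be a random nonnegative definite $T\times T$ matrix of rank at most $k$ with $\mathbb E\operatorname{tr}\mathbf M=p$, and let $s\ge1$. There are a discrete function $V$ of $\mathbf M$ and a Hermitian function $\tilde{\mathbf M}$ of $V$ such that

$$H(V)\le\frac{d(k)}2\log s+c\log(2+p),\qquad\mathbb E\|\mathbf M-\tilde{\mathbf M}\|_F^2\le\frac{c(1+p)}s.$$

*Proof.* Write $\mathbf M=\mathbf U^{\mathsf H}\mathbf U$, where $\mathbf U$ is upper trapezoidal of size $\min(k,T)\times T$ with real diagonal. It has $d(k)$ real parameters, each of mean absolute value at most $\sqrt p$. Let $V=\tilde{\mathbf U}$ be their rounding to multiples of $s^{-1/2}$, and put $\tilde{\mathbf M}=\tilde{\mathbf U}^{\mathsf H}\tilde{\mathbf U}$. Lemma 2 bounds the entropy, and $\|\mathbf M-\tilde{\mathbf M}\|_F\le c(1+\|\mathbf U\|_F)s^{-1/2}$. ∎

Both bounds are concave in $p$, so they can be averaged over the blocks of a codeword.

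Fix a code of $n$ blocks. Given the messages, the vectorized $\mathbf Y_j$ in each block is Gaussian with covariance

$$\boldsymbol\Sigma=\mathbf I+\rho\sum_i\mathbf M_{ji}^{\mathsf T}\otimes\mathbf B_{ji}\succeq\mathbf I.$$

For $\boldsymbol\Sigma,\tilde{\boldsymbol\Sigma}\succeq\mathbf I$ and $\mathbf E=\boldsymbol\Sigma-\tilde{\boldsymbol\Sigma}$, the two divergences between the corresponding Gaussian laws add up to

$$\operatorname{tr}(\tilde{\boldsymbol\Sigma}^{-1}\mathbf E\boldsymbol\Sigma^{-1}\mathbf E)\le\|\mathbf E\|_F^2.\tag{8}$$

Let $W$ and $\Omega$ be disjoint sets of messages and $V$ a discrete function of the messages. Suppose $(V,\Omega)$ determines all the $\mathbf M_{ji}$ of BS $j$ up to a mean square error $O(1/s)$, averaged over the blocks. Since $\|\mathbf B_{ji}\|_F^2=O(N)$, it then determines $\boldsymbol\Sigma$ up to a mean square error $O(1)$. Projecting the approximation onto the convex set $\{\tilde{\boldsymbol\Sigma}\succeq\mathbf I\}$ does not increase this error.

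Use the product of the approximating Gaussian laws as an auxiliary output law. By (8), the information between all messages and $\mathbf Y_j^n$, given $(V,\Omega)$, is $nO(1)$. Hence

$$I(W;\mathbf Y_j^n\mid\Omega)\le I(W;V\mid\Omega)+nO(1).\tag{9}$$

The same argument applies to the signals of several BSs together.

For (a), let $W$ be all messages, and let $V$ quantize all $rL$ matrices $\mathbf M_{ji}$ in each block by Lemma 4 with $k=T$. Then

$$H(V)\le n\big(\tfrac12rLT^2\log s+O(1)\big).$$

Fano's inequality and (9) give the claim. Neither the independence of the UTs nor separate decoding was used.

For (b), let $\mathcal V$ be a possibly empty set of UTs in a cell $l\ne j$ such that $\beta_{lu}/\beta_{ju}$ has a common value $\lambda$ on $\mathcal V$. Let $\Omega$ be the messages of all UTs outside $\mathcal U_j\cup\mathcal V$. In each block, let $V$ quantize

$$\mathbf M=\sum_{u\in\mathcal U_j\cup\mathcal V}\beta_{ju}\mathbf x_u^{\mathsf H}\mathbf x_u,$$

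which has rank at most $K+|\mathcal V|$. The pair $(V,\Omega)$ approximates $\mathbf M_j$. The triple $(V,\Omega,W_{\mathcal U_j})$ approximates $\mathbf M_l$, because $\mathbf M_l-\lambda\mathbf M$ is a function of $(\Omega,W_{\mathcal U_j})$. Applying Fano's inequality and (9) at both BSs, the sum rates satisfy

$$nT(R_{\mathcal U_j}+R_{\mathcal V})\le I(W_{\mathcal U_j};V\mid\Omega)+I(W_{\mathcal V};V\mid\Omega,W_{\mathcal U_j})+nO(1)\le H(V)+nO(1).$$

Therefore

$$R_{\mathcal U_j}+R_{\mathcal V}\le\frac{d(K+|\mathcal V|)}{2T}\log s+O(1).\tag{10}$$

The empty set gives the first bound. Any single UT outside cell $j$ is a valid $\mathcal V$, and averaging (10) over $j$ and that UT gives the second. ∎

### C. Proofs of Proposition 1 and Theorem 2

For Proposition 1, activate $k=\min(LK,T)$ UTs with triangular inputs of types $1,\dots,k$. Their parameters are independent and uniform on an evenly spaced grid of $\lfloor\sqrt s\rfloor$ points. BS $j$ picks the parameters whose matrix $\mathbf M_j$ is nearest to $\hat{\mathbf M}_j$. By Lemma 1 and Lemma 3 with $m=1$, its mean error is $O(s^{-1/2})$. Lemma 2 gives $H(X_j\mid\mathbf Y_j)=O(1)$. Hence

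$$\sum_jI(X_j;\mathbf Y_j)\ge\tfrac12d(LK)\log s-O(1).\qquad∎$$

For Theorem 2, define a *layout* with $n_0$ types and $n_1$ coordinates as follows. The coordinates are real linear functionals on Hermitian matrices, each assigned to one type. A UT of a given type must be able to choose $\mathbf x$, with $\|\mathbf x\|^2\le T$, so that at $\mathbf x^{\mathsf H}\mathbf x$ the coordinates of its type take any prescribed values in $[0,1]$ and all other coordinates vanish.

**Lemma 5.** For every layout and almost all gains,

$$\underline\chi\ge\frac{rn_1}{2T}\,\frac m{m+1},\qquad m=\Big\lfloor\frac K{rn_0}\Big\rfloor.$$

*Proof.* We apply the construction of [12] to each coordinate. In cell $j$, form $r$ disjoint groups $\mathcal U_{ji}$, each with $m$ UTs of every type. The remaining UTs are silent.

Call $\beta_{ju}^{(i)}$ a *cross gain* if $u\notin\mathcal U_{ji}$, and let $\gamma$ be the number of cross gains. Let $\mathcal F_D$ be the set of $D^\gamma$ monomials in the cross gains with all exponents below $D$. Each active UT sets each of its coordinates to

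$$w=\frac1{Qc_D}\sum_{f\in\mathcal F_D}z_ff(\boldsymbol\beta),\qquad c_D=\sum_{f\in\mathcal F_D}f(\boldsymbol\beta),$$

with independent digits $z_f$ uniform on $\{0,\dots,Q-1\}$.

Let $\xi$ be one coordinate of $\mathbf M_{ji}$. The $m$ UTs of $\mathcal U_{ji}$ which own this coordinate contribute to $Qc_D\xi$ through $mD^\gamma$ distinct monomials. Each of these contains a gain that is not a cross gain, and has a single digit as its coefficient. All other UTs contribute through monomials in $\mathcal F_{D+1}$. Thus $Qc_D\xi$ is an integer combination of

$$J=mD^\gamma+(D+1)^\gamma$$

distinct monomials, with coefficients at most $LKQ$.

By Theorem 5, $\xi$ determines these coefficients, and its possible values are at least $cQ^{-J-\varepsilon}$ apart. Take $Q=\lfloor s^{1/(2J+2\varepsilon)}\rfloor$. Lemmas 1 and 2 give $H(\xi\mid\mathbf Y_j)=O(1)$. The $rn_1$ values $\xi$ at BS $j$ determine all digits of cell $j$, so

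$$I(X_j;\mathbf Y_j)\ge rn_1mD^\gamma\log Q-O(1).$$

Divide by $T\log s$ and let $N\to\infty$, then $\varepsilon\to0$ and $D\to\infty$. ∎

It remains to construct layouts.

*Energy layout.* Choose unit vectors $\mathbf v_1,\dots,\mathbf v_{T^2}$ such that the matrices $\mathbf v_p^{\mathsf H}\mathbf v_p$ form a basis of the Hermitian matrices. Take the dual basis as coordinates, and let type $p$ send $\sqrt w\,\mathbf v_p$. Then $n_0=n_1=T^2$, which proves (4).

*Pilot layouts.* Partition the $T$ symbols into sets $\mathcal T_1,\dots,\mathcal T_q$. There is one type for each pair $(t,p')$ with $t\in\mathcal T_p$ and $p<p'$. Such a UT sends $1/\sqrt2$ at time $t$, data $(w+\mathrm iw')/\sqrt2$ at each time in $\mathcal T_{p'}$, and zero elsewhere. Its coordinates are twice the real and imaginary parts of the entries $(t,t')$, $t'\in\mathcal T_{p'}$.

All terms quadratic in the data fall into the diagonal blocks $\mathcal T_{p'}\times\mathcal T_{p'}$, which contain no coordinate. So this is a layout, with

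$$n_0\le T(q-1),\qquad n_1=T^2-\sum_p|\mathcal T_p|^2.$$

For $q=2$ and $|\mathcal T_1|=\tau$, we have $n_0=\tau$ and $n_1=2\tau(T-\tau)$. Lemma 5, applied to $\mathbf M_{j1}$ alone, gives (5).

For (3), note that $\frac m{m+1}\ge1-rn_0/K$. If $K\le rT^3$, take $q=\lceil\sqrt{K/(rT)}\rceil\le T$ sets of nearly equal size. Then $\sum_p|\mathcal T_p|^2\le2T^2/q$, so the relative loss against $rT/2$ is at most

$$\frac2q+\frac{rT(q-1)}K\le3\sqrt{\frac{rT}K}.$$

If $K>rT^3$, the energy layout loses at most $rT^2/K\le\sqrt{rT/K}$. This proves Theorem 2. Corollary 1 follows from (3) and Theorem 1(a). ∎

### D. Proof of Theorem 3

*Converse.* Give BS $j$ the gains and the messages of all other cells. In each block, put $b=1+\max_{u\in\mathcal U_j}\beta_{ju}$. Conditionally on the gains, apply Lemma 4 to

$$b^{-1}\sum_{u\in\mathcal U_j}\beta_{ju}\mathbf x_u^{\mathsf H}\mathbf x_u,$$

with $sb^2$ in place of $s$. The proof of (10) with empty $\mathcal V$ goes through. The entropy bound grows by $d(K)\,\mathbb E\log b=O(1)$ per block.

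*Clusters.* Fix $\varepsilon\in(0,1/2)$. Choose $D\ge1$ with $K\sum_{\|l\|_\infty>D}\psi(l)\le s^{-1/2}$. Tile $\mathbb Z^2$ by squares of side $D'=\lceil4D/\varepsilon\rceil$, and activate only the cells at distance more than $D$ from all other squares. At least a fraction $1-\varepsilon$ of the cells is active. In each active cell, $m$ UTs use each of the triangular types $1,\dots,k$. Their parameters lie on an evenly spaced grid of $Q=\lfloor s^{1/2-\varepsilon}\rfloor$ points.

*Repetition.* The *state* of a square in a block is the list of gains between its distinct active cells, rounded to multiples of $s^{-1/2}/(KD'^2)$. Following [14], we collect blocks with the same state, in order of appearance, into groups of $m+1$. Each UT repeats one input throughout a group. The states are i.i.d. on a countable set, so almost surely all but $o(n)$ of $n$ blocks lie in complete groups.

For a group $n_0,\dots,n_m$, BS $j$ forms $\hat{\mathbf M}_j[n_b]-\hat{\mathbf M}_j[n_0]$ for $b=1,\dots,m$. The other cells of its square cancel up to an error of norm at most $Ts^{-1/2}$. Apart from this error, the estimation errors and the signals from other squares, the result is

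$$\mathbf D_b=\sum_{u\in\mathcal U_j}\big(\beta_{ju}[n_b]-\beta_{ju}[n_0]\big)\mathbf x_u^{\mathsf H}\mathbf x_u.$$

The direct gains are independent of the states and have no atoms. Thus the matrices $\mathbf A_t$ of Lemma 3 are almost surely invertible. Since $\ell_0\le\ell_{ju}\le\psi(0)$, the constant $\Lambda$ is bounded by a finite random variable whose law depends on neither $j$ nor $N$.

*Errors.* Call a block *bad* for BS $j$ if one of the following occurs:

1. The total gain from other squares exceeds $s^{-1/2+\varepsilon/2}$.
2. The total gain from all UTs exceeds $s^{\varepsilon/4}$.
3. $\|\hat{\mathbf M}_j-\mathbf M_j\|_F>s^{-1/2+\varepsilon/2}$.

The first two events are independent across blocks and have probability $O(s^{-\varepsilon/4})$ by Markov's inequality. Given the gains and inputs, the third is independent across blocks. By Lemma 1, it has probability $O(s^{-\varepsilon/2})$ whenever the second does not occur.

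Call a group *bad* if it is incomplete, contains a bad block, or has $\Lambda>s^{\varepsilon/4}$. By the law of large numbers, there is $\delta=\delta(s)\to0$ such that the fraction of bad groups is below $\delta$ with probability tending to one as $n\to\infty$. This holds uniformly in the messages. In every other group, Lemma 3 gives the parameters within $O(s^{-1/2+3\varepsilon/4})$. For large $s$ this is less than half the grid spacing, so they are recovered exactly.

*Rate.* Each UT uses an outer code of length $\lfloor n/(m+1)\rfloor$ and relative distance $3\delta$, sending one symbol per group in the order in which the groups start. By the Gilbert–Varshamov bound, a code over an alphabet of size $A$ exists with at least $(1-3\delta)\log A-\log2$ nats per symbol. An active cell therefore achieves

$$(1-o(1))\,\frac{m\,d(k)\log Q}{(m+1)T}.$$

Letting $N\to\infty$ and then $\varepsilon\to0$ proves the lower bound. The last claim follows by taking $m=1$, $k=\min(K,T)$ or $m=\lfloor K/T\rfloor$, $k=T$. ∎

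### E. Proof of Theorem 4

*Parts (a) and (d).* In the model (6), a whole cell is a valid set $\mathcal V$ in (10). Averaging over pairs of cells gives the bound in (a), and Proposition 1 attains it for $L=2$.

If $\alpha=1$, all $\mathbf Y_j$ have the same conditional law, so one BS could decode all messages. Lemma 4 with $k=LK$ and (9) then give a converse matching Proposition 1.

*The bound (5).* Use the pilot layout with $q=2$, one UT per type, and $w$ uniform on $\{0,\frac1Q,\dots,\frac{Q-1}Q\}$. Each coordinate of $\mathbf M_j$ equals $(a+\alpha b)/Q$, where $a$ is the desired digit and $b$ is an integer of size $O(Q)$. By (7), these values determine $a$ and are at least $cQ^{-2-\varepsilon}$ apart. Take $Q=\lfloor s^{1/(4+2\varepsilon)}\rfloor$. Lemmas 1 and 2 give

$$I(X_j;\mathbf Y_j)\ge2\tau(T-\tau)\log Q-O(1),$$

and $\varepsilon\to0$ yields (5).

*Integer Gram matrices.* For the remaining claims we align the quadratic terms too, instead of discarding them. Let all cells use the same input laws, with $\mathbf x_u=\mathbf z_u/(\sqrt2Q)$. Suppose that the entries of $\mathbf z_u$ have modulus at most $\sqrt2Q$ and that $\mathbf z_u^{\mathsf H}\mathbf z_u$ has entries in $\mathcal O=\mathbb Z[\mathrm i]$. With $\mathbf S_l=\sum_{u\in\mathcal U_l}\mathbf z_u^{\mathsf H}\mathbf z_u$,

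$$\mathbf M_j=\frac1{2Q^2}\Big(\mathbf S_j+\alpha\sum_{l\ne j}\mathbf S_l\Big).$$

Each real coordinate has the form $(a+\alpha b)/(2Q^2)$ with integers $a,b$ of size $O(Q^2)$. By (7), these values determine $a$ and are at least $cQ^{-4-2\varepsilon}$ apart. For $Q=\lfloor s^{1/(8+4\varepsilon)}\rfloor$, Lemmas 1 and 2 give

$$I(X_j;\mathbf Y_j)\ge H(\mathbf S_j)-O(1).\tag{11}$$

It remains to make $H(\mathbf S_j)$ large with independent UTs.

*Part (c).* For each $t\le T$, use three UTs with

$$\mathbf z=\sqrt w\,\mathbf e_t,\qquad\mathbf z=(0,\dots,0,Q,a_{t+1},\dots,a_T),\qquad\mathbf z=(0,\dots,0,1,a'_{t+1},\dots,a'_T).$$

Here $\mathbf e_t$ is the $t$th unit vector, $w$ is uniform on $\{0,\dots,Q^2-1\}$, and the real and imaginary parts of the $a_{t'},a'_{t'}$ are uniform on $\{0,\dots,Q-1\}$.

After the UTs with smaller $t$ are subtracted, row $t$ of $\mathbf S_j$ has diagonal entry $w+Q^2+1$ and entries $Qa_{t'}+a'_{t'}$ for $t'>t$. So $\mathbf S_j$ determines all the data, and $H(\mathbf S_j)=2T^2\log Q$. With $\varepsilon=0$, (11) gives $C_N\ge\frac T4\log s-O(1)$, which matches (a).

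*Part (b).* Let $k=\min(K,T)$ UTs per cell send the rows of a $k\times T$ matrix $\mathbf G$ whose entries have independent real and imaginary parts, uniform on $\{1,\dots,Q\}$. The next lemma gives $H(\mathbf S_j)=(2kT-o(1))\log Q$. Then (11) and $\varepsilon\to0$ yield $\underline\chi\ge k/4$, which completes the proof.

**Lemma 6.** $H(\mathbf G\mid\mathbf G^{\mathsf H}\mathbf G)=o(\log Q)$.

*Proof.* Let $\mathbf G_0$ consist of the first $k$ columns of $\mathbf G$, and put $\mathbf S=\mathbf G_0^{\mathsf H}\mathbf G_0$. With probability tending to one, $\mathbf S$ is invertible. In that case $\mathbf G_0$ and $\mathbf G^{\mathsf H}\mathbf G$ determine $\mathbf G$. So it suffices to count the solutions $\mathbf F\in\mathcal O^{k\times k}$ of $\mathbf F^{\mathsf H}\mathbf F=\mathbf S$.

*Reduction to submodules.* Each solution defines a module $\mathbf F^{\mathsf H}\mathcal O^k$ containing $\mathbf S\mathcal O^k$, and hence a submodule of $\mathcal O^k/\mathbf S\mathcal O^k$. If two solutions define the same module, then $\mathbf F_1^{\mathsf H}=\mathbf F_2^{\mathsf H}\mathbf U$ with $\mathbf U\in GL_k(\mathcal O)$. Comparing Gram matrices shows that $\mathbf U$ is unitary, which leaves $4^kk!$ possibilities.

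*Counting submodules.* Let $\Delta$ be the leading principal minor of $\mathbf S$ of order $k-1$, with $\Delta=1$ if $k=1$, and put $g=\gcd(\det\mathbf S,\Delta)$. By the Smith normal form,

$$\mathcal O^k/\mathbf S\mathcal O^k\cong\mathcal A\oplus\mathcal B,$$

where $\mathcal A$ is cyclic and annihilated by $\det\mathbf S$. The order $b$ of $\mathcal B$ is the squared modulus of the greatest common divisor of all minors of order $k-1$. Hence $b\le g^2$.

Consider a submodule $\mathcal M$. By the divisor bound in $\mathcal O$, there are $Q^{o(1)}$ choices for $\mathcal A'=\mathcal M\cap\mathcal A$. The quotient $\mathcal M/\mathcal A'$ embeds in $\mathcal B$, so it is annihilated by $b$. It therefore lies in the $b$-torsion of $(\mathcal A/\mathcal A')\oplus\mathcal B$, which has at most $b^3$ elements. It is generated by at most $k$ elements, so there are at most $b^{3k}$ choices for it. Altogether, there are at most $4^kk!\,g^{6k}Q^{o(1)}$ solutions.

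*The divisor $g$ is small.* As polynomials in the real and imaginary parts of $\mathbf G_0$, $\det\mathbf S$ and $\Delta$ are coprime. Indeed, the irreducible factors of $\det\mathbf S$ over $\mathbb C$ are $\det\mathbf G_0$ and its conjugate. Both vanish at $\mathbf G_0=\operatorname{diag}(1,\dots,1,0)$, where $\Delta=1$.

By Theorem 6, large primes are unlikely to divide $g$. For each fixed prime $p$, the limiting probability that $p^e$ divides $\det\mathbf S$ tends to zero as $e\to\infty$, because the zeros of a nonzero polynomial have $p$-adic measure zero. Thus

$$\eta(G)=\limsup_{Q\to\infty}\Pr[\det\mathbf S=0\text{ or }g>G]$$

tends to zero as $G\to\infty$. On this event we use the trivial entropy bound $2kT\log Q$, and on its complement we use the count above. This gives

$$\limsup_{Q\to\infty}\frac{H(\mathbf G\mid\mathbf G^{\mathsf H}\mathbf G)}{\log Q}\le2kT\,\eta(G).$$

Let $G\to\infty$. ∎
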